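\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathcal P}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\sqsubseteq}
\DeclareMathOperator{\Bin}{Bin}

\title{Two-point concentration of sparse induced subgraphs\\ by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhmejanova and Kozhevnikov proved that, for constant $p$, the order of the
largest induced subgraph of $G(n,p)$ in a class admitting sparse vertex
deletion is concentrated on two consecutive integers, which are asymptotic to
$2\log_{1/(1-p)}n$. We give a short, self-contained proof of the full theorem
with no second moment calculation. We overwrite $G(n,p)$ on a minimal set of
vertices so as to create a member of the class, and take a union bound over what
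was written. This one argument gives both the first-order lower bound and the
concentration.
\end{abstract}

\section{Introduction}

Let $\PP$ be a class of graphs closed under isomorphism. For a graph $G$, let
$X_\PP(G)$ be the largest number of vertices in an induced subgraph of $G$ that
belongs to $\PP$, or $0$ if there is none. Fix $p\in(0,1)$ and put $q=1/(1-p)$.

\begin{theorem}[Akhmejanova and Kozhevnikov \cite{AK}]\label{thm:main}
Suppose that $\PP$ contains arbitrarily large graphs. Suppose also that there is
a function $d(k)=o(k)$ such that, for all large $k$, every $k$-vertex graph
$J\in\PP$ has a vertex $v$ with
\begin{equation}\label{eq:del}
 J-v\in\PP\qquad\text{and}\qquad \deg_J(v)\le d(k).
\end{equation}
Then there is an integer sequence $f(n)\sim2\log_q n$ such that
\[
 \Prob\bigl(X_\PP(G(n,p))\in\{f(n),f(n)+1\}\bigr)\longrightarrow1.
\]
\end{theorem}

\paragraph{Previous work.}
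For edgeless graphs this is the classical theorem of Matula \cite{Mat} and of
Bollob\'as and Erd\H os \cite{BE}. Other cases known before \cite{AK} include
graphs of bounded maximum or average degree \cite{FKM1,FKM2}, paths \cite{DS},
trees \cite{KSZ} and forests \cite{KZ}.

To our knowledge, the only previous proof of the general theorem is the one in
\cite{AK}. It applies the second moment method twice. The first application,
with two ranges of overlaps, gives the first-order lower bound. The second, with
three ranges, gives the concentration. It counts subgraphs with likelihood-ratio
weights, which come from a randomly relabelled subgraph of a conditioned random
graph. The variance is controlled by hypergeometric overlap estimates and a
count of rooted copies.

\paragraph{What is new.}
Our contribution is a simpler proof. Both second moment calculations are replaced
by a single union bound, Lemma~\ref{lem:over}. Applying it takes two estimates.
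One uses only that members of $\PP$ have small degeneracy. The other uses only
that the edges inside a set are independent of the edges leaving it. We need no
weighted count, overlap distribution, relabelling or rooted count. The only
estimate that we quote is $\binom Nr\le(eN/r)^r$.

As a by-product, the proof shows that $X=X_\PP(G(n,p))$ satisfies
\begin{equation}\label{eq:product}
 \Prob(X<m)\,\Prob(X>m)\le n^{-1+o(1)}
 \qquad\text{uniformly over all integers }m,
\end{equation}
and that the exceptional probability in Theorem~\ref{thm:main} is at most
$n^{-1/2+o(1)}$.

\paragraph{Sources of the ideas.}
Lemma~\ref{lem:over} adapts the minimum fragment argument of Park and Pham
\cite{PP} to a property that is not monotone: we overwrite the graph on a set of
vertices instead of adding edges. The numbers $\rho_t$ below play the role of
spread in \cite{ALWZ,FKNP}; see \cite{MNSZ} for the relation between spread,
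planting and second moments. From \cite{AK} we keep three ideas: taking a member
of $\PP$ from a second copy of the random graph, using the small degree of its
deleted vertex, and defining $f(n)$ as a quantile.

\section{The overwriting lemma}

From now on $G=G(n,p)$ has vertex set $[n]$, and $X=X_\PP(G)$. For graphs $F$
and $H$ whose vertex sets lie in $[n]$, write $F\ind H$ if $V(F)\subseteq V(H)$
and $H[V(F)]=F$. Here we mean equality, not isomorphism.

For $1\le m\le n$, an \emph{$m$-pattern} is a random graph $H$ with
$V(H)\subseteq[n]$ such that
\begin{itemize}
\item $H$ is always either an $m$-vertex member of $\PP$ or the graph
$\varnothing$ with no vertices, and
\item the law of $H$ is invariant under permutations of $[n]$.
\end{itemize}
For such an $H$ and $1\le t\le m$, put
\[
 \rho_t=\max_F\frac{\Prob(F\ind H)}{\Prob(F\ind G)},
\]
where $F$ ranges over all graphs on $t$-element subsets of $[n]$.

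\begin{lemma}\label{lem:over}
Every $m$-pattern $H$ satisfies
\[
 \Prob(X<m)\,\Prob(H\ne\varnothing)\le\sum_{t=1}^m\binom mt\rho_t .
\]
\end{lemma}

\begin{proof}
The statement involves only the law of $H$, so we may take $H$ independent of
$G$. In a graph $\Gamma$ on $[n]$, call an $m$-set \emph{good} if it induces a
member of $\PP$. Let $W(\Gamma)$ be the lexicographically first good set, or the
empty set if there is none. Let $G^F$ be the graph obtained from $G$ by replacing
$G[V(F)]$ with $F$. For fixed $F$, it has the law of $G$ conditioned on
$F\ind G$.

Suppose that $X<m$ and $H\ne\varnothing$. Then $G$ has no good set, while $G^H$
has one, namely $V(H)$. Choose $F\ind H$ with as few vertices as possible such
that $G^F$ has a good set. Then $F\ne\varnothing$, and
\[
 V(F)\subseteq W(G^F).
\]
Indeed, if some $u\in V(F)$ were outside $W(G^F)$, then this set would also be
good in $G^{F-u}$, contrary to minimality.

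Now take a union bound over $F$. By independence,
\begin{align*}
 \Prob(X<m)\,\Prob(H\ne\varnothing)
 &\le\sum_{t=1}^m\ \sum_{F:\,|V(F)|=t}
   \Prob(F\ind H)\,\Prob\bigl(V(F)\subseteq W(G)\bigm| F\ind G\bigr)\\
 &\le\sum_{t=1}^m\rho_t\sum_{F:\,|V(F)|=t}
   \Prob\bigl(V(F)\subseteq W(G)\text{ and }F\ind G\bigr).
\end{align*}
The last inner sum is the expected number of $t$-subsets of $W(G)$, which is at
most $\binom mt$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $n$ be large and put $K=3\log_q n$. Fix an integer $k_0\ge1$ such that the
deletion condition \eqref{eq:del} holds for all $k>k_0$. Let $D$ be the least
integer with $D\ge k_0$ and $D\ge d(k)$ for all $k_0<k\le K$. Then $D=o(K)$.
Repeated deletion gives two facts.
\begin{itemize}
\item[(A)] If $k\ge k_0$, then every member of $\PP$ with at least $k$ vertices
has a $k$-vertex induced subgraph in $\PP$.
\item[(B)] In a member of $\PP$ with at most $K$ vertices, any $t$ vertices span
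at most $Dt$ edges.
\end{itemize}
For (B), list the vertices in order of deletion, with the at most $k_0$ remaining
ones last. Each vertex then has at most $D$ later neighbours.

If at most $r$ of $N$ trials succeed, then some $N-r$ of them all fail. So for
integers $1\le r\le N$,
\begin{equation}\label{eq:bin}
 \Prob(\Bin(N,p)\le r)\le\binom Nr q^{r-N}\le(eqN/r)^r\,q^{-N}.
\end{equation}
Since $x\log(1/x)\to0$ as $x\to0$, we have $(eqK/r)^r=e^{o(K)}=n^{o(1)}$ whenever
$1\le r=o(K)$. Define
\[
 \lambda=(eqK/D)^D,\qquad
 a=\bigl\lfloor2\log_q(np^D/K^2)\bigr\rfloor,\qquad
 b=\bigl\lceil2\log_q(n\lambda)\bigr\rceil+2 .
\]
Each of $\lambda$, $p^{-D}$ and $K$ is $n^{o(1)}$, so
\[
 a\sim b\sim2\log_q n
 \qquad\text{and}\qquad
 2D<a\le2\log_q n<b\le K .
\]

\paragraph{Step 1: the upper bound.}
If $X\ge b$, then by (A) and (B) some $b$ vertices of $G$ span at most $Db$
edges. By \eqref{eq:bin} with $N=\binom b2$ and $r=Db$, and by the choice of $b$,
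\begin{equation}\label{eq:upper}
 \Prob(X\ge b)\le\bigl(n\lambda q^{-(b-1)/2}\bigr)^b\le q^{-b/2}\le1/n .
\end{equation}

\paragraph{Step 2: the terms with $t\le a$, and the lower bound.}
Let $H$ be any $m$-pattern with $a\le m<b$, and let $F$ have $t$ vertices, where
$1\le t\le a$. By symmetry,
\[
 \Prob(F\ind H)\le\Prob\bigl(V(F)\subseteq V(H)\bigr)
 \le\binom mt\Big/\binom nt\le(K/n)^t .
\]
If $\Prob(F\ind H)>0$, then $F$ has at most $Dt$ edges by (B), and so
$\Prob(F\ind G)\ge p^{Dt}q^{-\binom t2}$. By the choice of $a$, and since
$t(a+1-t)\ge a$, we obtain
\begin{equation}\label{eq:small}
 \binom mt\rho_t\le\Bigl(\frac{K^2}{np^D}\,q^{(t-1)/2}\Bigr)^t
 \le q^{-t(a+1-t)/2}\le q^{-a/2}=n^{-1+o(1)} .
\end{equation}

Since $\PP$ contains arbitrarily large graphs, it has an $a$-vertex member by
(A). Placing this graph in $[n]$ by a uniformly random injection gives an
$a$-pattern that is never $\varnothing$. Lemma~\ref{lem:over} and
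\eqref{eq:small} therefore give
\begin{equation}\label{eq:lower}
 \Prob(X<a)\le a\,q^{-a/2}=n^{-1+o(1)} .
\end{equation}

\paragraph{Step 3: the terms with $t>a$.}
Let $a<m<b$. This time we take the pattern from the random graph itself. Choose
$U$ uniformly at random among the $m$-sets such that $G[U]\in\PP$ and some vertex
outside $U$ has at most $D$ neighbours in $U$. Put $H=G[U]$, or $H=\varnothing$
if there is no such set. Then $H$ is an $m$-pattern. If $X>m$, then by (A) some
$m+1$ vertices induce a member of $\PP$, and one more deletion gives a set of the
required kind. Hence
\begin{equation}\label{eq:exists}
 \Prob(H\ne\varnothing)\ge\Prob(X>m).
\end{equation}

Fix a graph $F$ with $t$ vertices, where $a<t\le m$. If $F\ind H$, then two
events occur: $F\ind G$, and some vertex of $G$ outside $V(F)$ has at most $D$
neighbours in $V(F)$. The first event depends only on the pairs inside $V(F)$,
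and the second only on the pairs with exactly one end in $V(F)$. They are
therefore independent, and \eqref{eq:bin} gives
\[
 \rho_t\le n\,\Prob(\Bin(t,p)\le D)\le n\lambda q^{-a}.
\]
Moreover $m-t\le b-a=o(K)$, so
$\binom mt=\binom m{m-t}\le\binom b{b-a}=n^{o(1)}$. Since $q^{-a}=n^{-2+o(1)}$,
\begin{equation}\label{eq:large}
 \binom mt\rho_t\le\binom b{b-a}\,n\lambda q^{-a}=n^{-1+o(1)} .
\end{equation}

\paragraph{Step 4: conclusion.}
The final bounds in \eqref{eq:small} and \eqref{eq:large} do not depend on $m$ or
$t$, and the sum in Lemma~\ref{lem:over} has at most $K=n^{o(1)}$ terms. The
lemma and \eqref{eq:exists} thus prove \eqref{eq:product} for $a<m<b$. For
$m\le a$ it follows from \eqref{eq:lower}, and for $m\ge b$ from
\eqref{eq:upper}. So there is $\varepsilon=n^{-1/2+o(1)}$ such that
\[
 \Prob(X<m)\,\Prob(X>m)\le\varepsilon^2\qquad\text{for every integer }m .
\]
Let $f=f(n)$ be the largest integer with $\Prob(X<f)\le\varepsilon$. Then
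$\Prob(X<f+1)>\varepsilon$, so taking $m=f+1$ gives
$\Prob(X>f+1)\le\varepsilon$. Therefore
\[
 \Prob\bigl(X\notin\{f,f+1\}\bigr)\le2\varepsilon\longrightarrow0 .
\]
Finally, \eqref{eq:upper} and \eqref{eq:lower} show that $a\le f<b$, and so
$f(n)\sim2\log_q n$. \qed

\end{document}
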